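\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathcal K}
\DeclareMathOperator{\Rea}{Re}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\title{The complete Crouzeix and von Neumann inequalities\\ for commuting matrices in Schatten norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove the complete Crouzeix inequality and von Neumann's inequality for any fixed number of commuting matrices, in every Schatten norm other than the operator norm. The constants depend neither on the size of the matrices nor on the degree. Both inequalities come from a dilation theorem up to a similarity, which also gives operator norm bounds that are polylogarithmic in the matrix size.
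\end{abstract}

\section{Introduction}
\label{sec:introduction}

Let $A=(A_1,\ldots,A_d)$ be a tuple of commuting $n\times n$ matrices, and put
\begin{equation*}
 W(A_i):=\{\ip{A_ix}{x}:\|x\|=1\},
 \qquad \mathbf W(A):=W(A_1)\times\cdots\times W(A_d)\,.
\end{equation*}
A polynomial $F=[f_{jk}]$ in $d$ variables with values in $M_m(\C)$ defines a matrix $F(A)=[f_{jk}(A)]$ of size $mn$. We bound its Schatten norms $\|F(A)\|_q$ by the maximum of $F$. Throughout, $c_q:=\pi/\sin(\pi/q)$ is the constant in Hilbert's inequality.

\begin{theorem}
\label{thm:main}
Let $1<q<\infty$. For all commuting $A_1,\ldots,A_d\in M_n(\C)$ and every $M_m(\C)$-valued polynomial $F$,
\begin{equation}
 \|F(A)\|_q\le2(4c_q)^{d-1}\,(mn)^{1/q}\max_{z\in\mathbf W(A)}\|F(z)\|\,.
 \label{eq:crouzeix}
\end{equation}
If $d\ge2$ and the $A_i$ are contractions, then also
\begin{equation}
 \|F(A)\|_q\le c_q^{\,d-2}\,(mn)^{1/q}\max_{z\in\T^d}\|F(z)\|\,.
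 \label{eq:vn}
\end{equation}
\end{theorem}

The factor $(mn)^{1/q}$ is the norm of the identity, so in normalized Schatten norms these bounds are free of $m$, $n$ and the degree. The trace norm case follows from $q=2$. In the Frobenius norm, any $d\ge2$ commuting contractions and any scalar polynomial $p$ satisfy
\begin{equation*}
 \|p(A_1,\ldots,A_d)\|_2\le\pi^{d-2}\sqrt n\,\max_{\T^d}|p|\,.
\end{equation*}

Exponential growth in $d$ is unavoidable in~\eqref{eq:crouzeix}. Let $A_i$ act as $\left(\begin{smallmatrix}0&2\\0&0\end{smallmatrix}\right)$ on the $i$th factor of $(\C^2)^{\otimes d}$, and take $p(z)=z_1\cdots z_d$. Then $\mathbf W(A)=\overline\D^d$ and $\|p(A)\|_q=2^d=2^{d(1-1/q)}n^{1/q}$.

Theorem~\ref{thm:main} is a consequence of the following structural statement.

\begin{theorem}
\label{thm:dilation}
Let $A_1,\ldots,A_d\in M_n(\C)$ commute, and define $Z$ and $K_q$ in one of three ways:
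\begin{enumerate}
\item[\rm(a)] with no further hypothesis, $Z:=\mathbf W(A)$ and $K_q:=2(4c_q)^{d-1}$;
\item[\rm(b)] if $d\ge2$ and the $A_i$ are contractions, $Z:=\overline\D^d$ and $K_q:=c_q^{\,d-2}$;
\item[\rm(c)] if each $A_i$ separately is similar to a contraction by a similarity of condition number at most $\kappa$, $Z:=\overline\D^d$ and $K_q:=\kappa(\kappa^2c_q)^{d-1}$.
\end{enumerate}
Then there is a positive definite $S\in M_n(\C)$ such that
\begin{equation}
 \|F(SAS^{-1})\|\le\max_Z\|F\|
 \label{eq:spectral}
\end{equation}
for all matrix polynomials $F$, and
\begin{equation}
 \|S^2\|_q\le K_q\,n^{1/q},\qquad\|S^{-2}\|_q\le K_q\,n^{1/q}
 \qquad\text{for every }1<q<\infty\,.
 \label{eq:moments}
\end{equation}
\end{theorem}

By Arveson's dilation theorem~\cite[Chapter~7]{Paulsen}, \eqref{eq:spectral} means that $SAS^{-1}$ has a commuting normal dilation with spectrum in the distinguished boundary of $Z$. In cases (b) and (c) the dilation is unitary. Moreover, \eqref{eq:moments} leaves room for very few large or small eigenvalues of $S$. The operator norm inequality therefore holds on a subspace of almost full dimension, the same for all $F$.

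\begin{corollary}
\label{cor:subspace}
In each case of Theorem~\ref{thm:dilation}, let $0<\delta\le1$ and $q:=\log(e^2/\delta)$. There is an orthogonal projection $E$ of rank greater than $(1-\delta)n$ such that
\begin{equation*}
 \|(I_m\otimes E)F(A)(I_m\otimes E)\|\le eK_q\max_Z\|F\|
\end{equation*}
for all matrix polynomials $F$. In particular, $d\ge2$ commuting $n\times n$ contractions satisfy
\begin{equation*}
 \|F(A)\|\le e\Bigl(\frac\pi2\log(e^2n)\Bigr)^{d-2}\max_{\T^d}\|F\|\,.
\end{equation*}
\end{corollary}

In infinite dimensions, a Schatten class operator in the commutant takes the place of the identity.

\begin{theorem}
\label{thm:infinite}
Let $A_1,\ldots,A_d$ be commuting bounded operators on a Hilbert space, let $1<q<\infty$, and let $X$ be an operator of Schatten class $S_q$ commuting with every $A_i$. For every $M_m(\C)$-valued polynomial $F$,
\begin{equation*}
 \|F(A)(I_m\otimes X)\|_q\le(4c_q)^d\,m^{1/q}\|X\|_q\sup_{\mathbf W(A)}\|F\|\,.
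\end{equation*}
For contractions the same holds with $c_q^{\,d}$ in place of $(4c_q)^d$ and $\T^d$ in place of $\mathbf W(A)$.
\end{theorem}

For one operator, the inequality on the numerical range is now well understood. Crouzeix conjectured the constant $2$ in~\cite{Crouzeix2004}, and universal complete bounds were found in~\cite{Crouzeix2007,CP}. The scalar conjecture was proved by Jin and by Lorist and Schwenninger; see~\cite{LS}. The complete inequality was proved in dimension three by \AA hag, Czy\.z and Virtanen~\cite{ACV} and by Looi~\cite{Looi}, and in general in~\cite{OpenAI,OpenAIDirect}. In two variables, Crouzeix and Kressner~\cite{CK} treated pairs acting on different tensor factors.

General commuting tuples are harder, even for contractions. Von Neumann's inequality~\cite{vN} extends to pairs by And\^o's theorem~\cite{Ando}, but Varopoulos~\cite{Varopoulos} showed that it fails for triples. Whether it survives up to a constant is a long-standing question, discussed recently in~\cite{HW}. Hartz~\cite{Hartz} obtained such a constant for homogeneous polynomials in three variables, and bounds polylogarithmic in the degree in general. Constants depending on the matrix size were obtained for the ball by Hartz, Richter and Shalit~\cite{HRS}, and Clou\^atre and Mbacke~\cite{CM} proved that commuting power bounded matrices are jointly similar to contractions. We know of no earlier bound for general $d$, in any Schatten norm, that is independent of both the degree and the size.

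Theorem~\ref{thm:main} answers the question about a constant affirmatively for every $q<\infty$. It does not give a dimension-free bound in the operator norm, and it concerns the product of the numerical ranges rather than the smaller joint numerical range. We do not claim that the constants are optimal. In case (c) they must tend to infinity with $q$, as Section~\ref{sec:limits} shows.

The proof has two steps. First we write $g(T)X$, for a contraction $T$ and an operator $X$ commuting with it, as an area integral in which $X$ stands between two positive kernels. Each kernel defines a completely positive map, and an operator form of Hilbert's inequality bounds this map on $S_q$ by $c_q$. Then we use the formula to add one variable at a time. Viewing the other variables as coefficients that commute with one contraction is the approach of Hartz~\cite{Hartz}; what is new is the integral formula and its Schatten class estimate. The first step occupies Section~\ref{sec:one}, and the second Section~\ref{sec:completion}.

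We write $\D$ for the open unit disc, $\T$ for its boundary and $\sigma$ for normalized area measure on $\D$. A norm without a subscript is an operator norm.

\section{The one-variable estimate}
\label{sec:one}

Let $T$ be an operator on a Hilbert space $H$ with $\|T\|<1$. For $w\in\overline\D$, consider the positive operators
\begin{align*}
 P(w)&:=(I-wT^*)^{-1}(I-T^*T)(I-\overline wT)^{-1},\\
 Q(w)&:=(I-\overline wT)^{-1}(I-TT^*)(I-wT^*)^{-1}\,.
\end{align*}
On $\T$ both reduce to the Poisson kernel of $T$. When $T$ is a scalar their product is the Berezin kernel, so the next identity is an operator version of the invariant mean value property.

\begin{lemma}
\label{lem:formula}
If $X$ commutes with $T$ and $g\in H^\infty(\D)$, then
\begin{equation}
 g(T)X=\int_\D g(w)\,P(w)\,X\,Q(w)\,d\sigma(w)\,.
 \label{eq:formula}
\end{equation}
\end{lemma}

\begin{proof}
Since $\int_\D w^j\overline w^k\,d\sigma=\delta_{jk}/(k+1)$, every $h\in H^\infty(\D)$ satisfies
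\begin{equation}
 \int_\D h(w)(I-\overline wT)^{-2}\,d\sigma(w)=h(T)\,.
 \label{eq:bergman}
\end{equation}
We move $X$ past one factor $(I-\overline wT)^{-1}$ and expand the two outer resolvents. The integrand in~\eqref{eq:formula} becomes the uniformly convergent series
\begin{equation*}
 \sum_{a,b\ge0}T^{*a}(I-T^*T)\,X\,\bigl[w^{a+b}g(w)(I-\overline wT)^{-2}\bigr]\,(I-TT^*)T^{*b}\,.
\end{equation*}
By~\eqref{eq:bergman}, the bracket integrates to $T^ag(T)T^b$. Using $XT=TX$ once more, we find that the integral equals
\begin{equation*}
 \Bigl(\sum_{a\ge0}T^{*a}(I-T^*T)T^a\Bigr)\,g(T)X\,\Bigl(\sum_{b\ge0}T^b(I-TT^*)T^{*b}\Bigr)\,.
\end{equation*}
Both sums telescope to $I$.
\end{proof}

The following estimate needs no commutation. Its proof uses the classical test functions for Hilbert's inequality~\cite[Chapter~IX]{HLP}. Related Schatten class estimates for kernels on the Hardy space go back to Luecking~\cite{Luecking}.

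\begin{lemma}
\label{lem:hilbert}
For $1<q<\infty$ and $Y\in S_q(H)$,
\begin{equation}
 \Bigl\|\int_\D P(w)YP(w)\,d\sigma(w)\Bigr\|_q\le c_q\|Y\|_q\,,
 \label{eq:hilbert}
\end{equation}
and the same holds with $Q$ in place of $P$.
\end{lemma}

\begin{proof}
Replacing $T$ by $T^*$ and $w$ by $\overline w$ exchanges $P$ and $Q$, so we treat only $P$. We first remove $T$ from the problem. Fix an integer $M\ge1$, put $D:=(I-T^*T)^{1/2}$, and define $O:H\to H^M$ and $J_w:H^M\to H$ by
\begin{equation*}
 Ox:=(DT^ax)_{0\le a<M},\qquad J_w(x_a)_{0\le a<M}:=\sum_{a<M}\overline w^ax_a\,.
\end{equation*}
Then $O^*O=I-T^{*M}T^M\le I$. As $M\to\infty$, the operators $O^*J_w^*J_wO$ converge to $P(w)$ uniformly in $w$. The integral in~\eqref{eq:hilbert} is therefore the limit in $S_q$ of $O^*\Lambda(OYO^*)O$, where
\begin{equation*}
 \Lambda(Y'):=\int_\D J_w^*J_w\,Y'\,J_w^*J_w\,d\sigma(w)\,.
\end{equation*}
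It suffices to show that $\Lambda$ has norm at most $c_q$ on $S_q(H^M)$.

Let $G$ multiply the $a$th coordinate of $H^M$ by $a+\frac12$, and let $0<\theta<1$. The operator $J_wG^{-\theta}J_w^*$ is the scalar $\sum_{b<M}(b+\frac12)^{-\theta}|w|^{2b}$, and $J_w^*J_w$ has entries $w^a\overline w^{a'}I$. Hence $\Lambda(G^{-\theta})$ is diagonal, and its $a$th entry is
\begin{equation*}
 \sum_{b<M}\frac{(b+\frac12)^{-\theta}}{a+b+1}
 \le\int_0^\infty\frac{t^{-\theta}\,dt}{a+\frac12+t}
 =\frac{\pi}{\sin\pi\theta}\,\bigl(a+\tfrac12\bigr)^{-\theta}\,.
\end{equation*}
The inequality holds because the integrand is convex. For $\zeta\in\C$ put
\begin{equation*}
 \Lambda_\zeta(Y'):=G^{\zeta/2}\Lambda\bigl(G^{-\zeta/2}Y'G^{-\zeta/2}\bigr)G^{\zeta/2}\,.
\end{equation*}
The map $\Lambda_\theta$ is completely positive and $\Lambda_\theta(I)\le(\pi/\sin\pi\theta)I$. Its norm on $B(H^M)$ is therefore at most $\pi/\sin\pi\theta$. Since $\Lambda$ is symmetric for the trace pairing, $\Lambda_\theta$ is the transpose of $\Lambda_{-\theta}$, and so $\Lambda_{-\theta}$ obeys the same bound on $S_1(H^M)$. Adding an imaginary number to $\zeta$ only introduces unitary factors, which change neither norm.

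Now let $Y'=U|Y'|$ have finite rank, with $\|Y'\|_q=1$. The function
\begin{equation*}
 \Phi(z):=\Lambda_{1/q-z}\bigl(U|Y'|^{qz}\bigr)
\end{equation*}
is holomorphic and bounded on the strip $0\le\Rea z\le1$. Taking $\theta=1/q$ gives $\|\Phi(z)\|\le c_q$ on $\Rea z=0$. Taking $\theta=1-1/q$ gives $\|\Phi(z)\|_1\le c_q$ on $\Rea z=1$. The three lines theorem for Schatten classes~\cite[Theorem~2.9]{Simon} yields $\|\Phi(1/q)\|_q\le c_q$. As $\Phi(1/q)=\Lambda(Y')$ and finite rank operators are dense in $S_q$, the proof is complete.
\end{proof}

\section{The complete bound}
\label{sec:completion}

Let $A$ be a commuting tuple on $H$, and let $X$ commute with it. By a \emph{model} of $(A,X)$ over a compact set $Z$ we mean a tuple $N$ of commuting normal operators on a Hilbert space $\K$, with joint spectrum in $Z$, together with operators $R:\K\to H$ and $C:H\to\K$ such that
\begin{equation*}
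 f(A)X=Rf(N)C\qquad\text{for every scalar polynomial }f\,.
\end{equation*}
The tuple may be empty, in which case a model is just a factorization $X=RC$. The results of Section~\ref{sec:one} allow us to enlarge a model by one variable.

\begin{lemma}
\label{lem:step}
Let $(R,N,C)$ be a model of $(A',X)$ over $Z$. Let $B$ commute with $A'$ and $X$, and suppose that $\|LBL^{-1}\|<1$ for an invertible $L$ with $\|L\|\,\|L^{-1}\|\le\kappa$. Let $\psi$ be continuous on $\overline\D$ and holomorphic in $\D$. Then $((\psi(B),A'),X)$ has a model $(\widetilde R,\widetilde N,\widetilde C)$ over $\psi(\overline\D)\times Z$ such that, for every $1<q<\infty$,
\begin{equation*}
 \|\widetilde R\widetilde R^*\|_q\le\kappa^2c_q\|RR^*\|_q,
 \qquad
 \|\widetilde C^*\widetilde C\|_q\le\kappa^2c_q\|C^*C\|_q\,.
\end{equation*}
\end{lemma}

\begin{proof}
Let $P$ and $Q$ be the kernels of $T:=LBL^{-1}$. On $L^2(\D,\sigma;\K)$, let $\widetilde N$ consist of multiplication by $\psi(w)$, followed by the tuple $N$ acting pointwise. We set
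\begin{equation*}
 \widetilde Rh:=\int_\D L^{-1}P(w)L\,R\,h(w)\,d\sigma(w),
 \qquad
 (\widetilde Cx)(w):=C\,L^{-1}Q(w)L\,x\,.
\end{equation*}
For a polynomial $f$ in the old variables, $X_f:=f(A')X=Rf(N)C$ commutes with $B$. Thus $LX_fL^{-1}$ commutes with $T$, and Lemma~\ref{lem:formula} with $g=\psi^k$ gives
\begin{equation*}
 \psi(B)^kf(A')X=\int_\D L^{-1}P(w)L\,R\,\bigl[\psi(w)^kf(N)\bigr]\,C\,L^{-1}Q(w)L\,d\sigma(w)\,.
\end{equation*}
By linearity, we have a model. Finally,
\begin{align*}
 \widetilde R\widetilde R^*&=L^{-1}\Bigl(\int_\D P(w)\,LRR^*L^*\,P(w)\,d\sigma(w)\Bigr)(L^*)^{-1},\\
 \widetilde C^*\widetilde C&=L^*\Bigl(\int_\D Q(w)\,(L^*)^{-1}C^*CL^{-1}\,Q(w)\,d\sigma(w)\Bigr)L\,,
\end{align*}
and Lemma~\ref{lem:hilbert} gives both estimates.
\end{proof}

To pass from a model to a similarity we use the quotient norm from the proof of Paulsen's similarity theorem~\cite[Chapter~9]{Paulsen}, keeping track of operator inequalities instead of norms.

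\begin{lemma}
\label{lem:similarity}
Let $H=\C^n$, and let $(R,N,C)$ be a model of $(A,I)$ over $Z$. There is a positive definite $S$ satisfying~\eqref{eq:spectral} with
\begin{equation*}
 S^2\le C^*C,\qquad S^{-2}\le RR^*\,.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\K_0$ be the closed span of the vectors $f(N)Cx$, and let $R_0$ be the restriction of $R$ to $\K_0$. This subspace is invariant under each $N_i$, and
\begin{equation*}
 RN_if(N)Cx=A_if(A)x=A_iRf(N)Cx\,,
\end{equation*}
so $R_0N_i=A_iR_0$ on $\K_0$. Since $R_0C=I$, the operator $R_0$ is onto. We may therefore define $S:=(R_0R_0^*)^{-1/2}$. Then $J:=SR_0$ satisfies $JJ^*=I$ and $JN_i=SA_iS^{-1}J$ on $\K_0$. Consequently
\begin{equation*}
 F(SAS^{-1})=(I_m\otimes J)\,F(N|_{\K_0})\,(I_m\otimes J^*)\,,
\end{equation*}
which gives~\eqref{eq:spectral}. Clearly $S^{-2}=R_0R_0^*\le RR^*$, and $S=JC$ implies $S^2\le C^*C$.
\end{proof}

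We need two published results to handle numerical ranges. The complete Crouzeix inequality~\cite{OpenAI,OpenAIDirect} states that $\|G(A_1)\|\le2\sup_{W(A_1)}\|G\|$ for every bounded Hilbert space operator $A_1$ and every matrix function $G$ holomorphic near the closure of $W(A_1)$. Paulsen's theorem~\cite[Chapter~9]{Paulsen} states that if $\|G(B)\|\le\kappa\max_{\overline\D}\|G\|$ for all matrix polynomials $G$, then $B$ is similar to a contraction with condition number at most $\kappa$.

Fix $\varepsilon>0$. In case (a), let $\Omega_i$ be the open $\varepsilon$-neighbourhood of $W(A_i)$. It is bounded and convex, so a conformal map $\psi_i:\D\to\Omega_i$ extends continuously to $\overline\D$. Put $B_i:=\psi_i^{-1}(A_i)$, and choose $0<r<1$ with $|\psi_i^{-1}|\le r$ on $W(A_i)$. The two results above apply to $B_i/r$ with $\kappa=2$. In cases (b) and (c), let $\Omega_i:=(1+\varepsilon)\D$, $\psi_i(w):=(1+\varepsilon)w$ and $B_i:=A_i/(1+\varepsilon)$, and in case (b) take $\kappa=1$. In every case, $B_i$ commutes with the commutant of $A_i$, and there is an invertible $L_i$ with
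\begin{equation}
 A_i=\psi_i(B_i),\qquad\|L_iB_iL_i^{-1}\|<1,\qquad\|L_i\|^2=\|L_i^{-1}\|^2\le\kappa\,.
 \label{eq:prepared}
\end{equation}
These preparations are valid on any Hilbert space. We write $Z_\varepsilon:=\overline\Omega_1\times\cdots\times\overline\Omega_d$.

\begin{proof}[Proof of Theorem~\ref{thm:dilation}]
In cases (a) and (c), Sz.-Nagy's theorem provides a unitary $U$ and an isometry $V$ with $(L_dB_dL_d^{-1})^k=V^*U^kV$ for $k\ge0$. Then $R:=L_d^{-1}V^*$, $N:=\psi_d(U)$ and $C:=VL_d$ form a model of $(A_d,I)$ over $\overline\Omega_d$, with $RR^*\le\kappa I$ and $C^*C\le\kappa I$. We apply Lemma~\ref{lem:step} to $B_{d-1},\ldots,B_1$ in turn, using~\eqref{eq:prepared}.

In case (b), And\^o's theorem provides commuting unitaries $N_1,N_2$ and an isometry $V$ with $A_{d-1}^jA_d^k=V^*N_1^jN_2^kV$ for $j,k\ge0$. This is a model of $((A_{d-1},A_d),I)$ with $RR^*=C^*C=I$. We apply Lemma~\ref{lem:step} to $B_{d-2},\ldots,B_1$.

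Either way we obtain a model of $(A,I)$ over $Z_\varepsilon$ for which $\|RR^*\|_q$ and $\|C^*C\|_q$ are at most $K_qn^{1/q}$, for all $1<q<\infty$. Lemma~\ref{lem:similarity} gives a matrix $S_\varepsilon$ satisfying~\eqref{eq:moments}, and satisfying~\eqref{eq:spectral} with $Z_\varepsilon$ in place of $Z$. By~\eqref{eq:moments}, both $S_\varepsilon$ and $S_\varepsilon^{-1}$ stay bounded as $\varepsilon\to0$. Any limit point $S$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:subspace}]
We have
\begin{equation}
 F(A)=(I_m\otimes S^{-1})\,F(SAS^{-1})\,(I_m\otimes S)\,.
 \label{eq:conjugate}
\end{equation}
By H\"older's inequality, \eqref{eq:spectral} and~\eqref{eq:moments},
\begin{equation*}
 \|F(A)\|_q\le m^{1/q}\|S^{-2}\|_q^{1/2}\|S^2\|_q^{1/2}\max_Z\|F\|\le K_q(mn)^{1/q}\max_Z\|F\|\,.
\end{equation*}
Cases (a) and (b) give~\eqref{eq:crouzeix} and~\eqref{eq:vn}.

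For the corollary, \eqref{eq:moments} shows that each of $S^2$ and $S^{-2}$ has at most $ne^{-q}=\delta n/e^2$ eigenvalues greater than $eK_q$. The spectral projection $E$ of $S^2$ for the interval $[(eK_q)^{-1},eK_q]$ therefore has rank greater than $(1-\delta)n$. Since $\|ES^{-1}\|\,\|SE\|\le eK_q$, the first assertion follows from~\eqref{eq:conjugate}. For $\delta=1/n$ we must have $E=I$. The last assertion now follows from $c_q\le\pi q/2$, valid for $q\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
Write $X=U|X|$ and start from the empty tuple, with $R:=U|X|^{1/2}$ and $C:=|X|^{1/2}$. Then $\|RR^*\|_q=\|C^*C\|_q=\|X\|_q$. After $d$ applications of Lemma~\ref{lem:step}, we have a model of $(A,X)$ over $Z_\varepsilon$ in which these two norms are at most $(\kappa^2c_q)^d\|X\|_q$. Here $\kappa=2$ for numerical ranges and $\kappa=1$ for contractions. We apply H\"older's inequality to
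\begin{equation*}
 F(A)(I_m\otimes X)=(I_m\otimes R)F(N)(I_m\otimes C)
\end{equation*}
and let $\varepsilon\to0$.
\end{proof}

\section{The dependence on the parameters}
\label{sec:limits}

Pisier~\cite{Pisier} constructed two commuting operators, each similar to a contraction, that are not jointly polynomially bounded. A finite example of the same Foguel--Hankel type shows that $K_q$ cannot be bounded in case (c).

\begin{proposition}
\label{prop:example}
For every integer $q\ge2$ there are commuting $n\times n$ matrices $B_1,B_2$, each similar to a contraction with condition number at most $3$, and a polynomial $f$ with $|f|\le1$ on $\T^2$, such that
\begin{equation*}
 n^{1/q}\le50,\qquad\|f(B_1,B_2)\|\ge\sqrt{q/e}\,.
\end{equation*}
\end{proposition}

\begin{proof}
Put $\nu_k:=4^k$ for $1\le k\le q$. Let $V_1,V_2$ be the truncated coordinate shifts on the space with orthonormal basis $e_a$, $a\in\{0,\ldots,\nu_q\}^2$. For $i=1,2$, let $\ip{\Gamma_ie_a}{e_b}$ equal $1$ if $a+b=(\nu_k,\nu_k)$ and $a_i>\nu_k/2$ for some $k$, and $0$ otherwise. Then $\Gamma_1V_2=V_2^*\Gamma_1$ and $\Gamma_2V_1=V_1^*\Gamma_2$. At a nonzero entry of $\Gamma_1-\Gamma_2$, both $\max(a_1,a_2)$ and $\max(b_1,b_2)$ lie in $[\nu_k/2,\nu_k]$. These intervals are disjoint, so each row and column has at most one nonzero entry, and $\|\Gamma_1-\Gamma_2\|\le1$. Set
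\begin{equation*}
 B_i:=\begin{pmatrix}I&\Gamma_1\\0&I\end{pmatrix}
 \begin{pmatrix}V_i^*&0\\0&V_i\end{pmatrix}
 \begin{pmatrix}I&-\Gamma_1\\0&I\end{pmatrix}.
\end{equation*}
These matrices commute and have size $n=2(4^q+1)^2\le50^q$. The intertwining relations show that $B_2=V_2^*\oplus V_2$, and that $B_1$ is unchanged when $\Gamma_1$ is replaced by $\Gamma_1-\Gamma_2$. This gives the required similarities. Since $\Gamma_1e_0=0$, the $(e_0,e_0)$ entry of the upper right block of $f(B_1,B_2)$ is $\sum_k\widehat f(\nu_k,\nu_k)$.

To choose $f$ we follow Fournier~\cite{Fournier}. Let $t:=q^{-1/2}$, $u_0:=0$, $v_0:=1$, and
\begin{equation*}
 u_k:=u_{k-1}+tz^{\nu_k}v_{k-1},\qquad v_k:=v_{k-1}-tz^{-\nu_k}u_{k-1}\,.
\end{equation*}
By induction, $u_k$ has frequencies in $(0,\nu_k]$, $v_k$ has frequencies in $(-\nu_k,0]$ and constant term $1$, and $|u_k|^2+|v_k|^2=(1+t^2)^k$ on $\T$. Hence $|u_q|\le\sqrt e$ on $\T$, and $\widehat u_q(\nu_k)=t$ for every $k$. We take $f:=e^{-1/2}u_q(z_1z_2)$.
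\end{proof}

The operator norm is at most the $S_q$ norm, so tensor products of this example force $K_q\ge(\sqrt{q/e}/50)^{\lfloor d/2\rfloor}$ in case (c) with $\kappa=3$. Thus polynomial growth in $q$, with an exponent proportional to $d$, is the correct behaviour in that case.

For contractions and $q=2$, the standard double operator integral argument gives the constant $1$ when $d\le4$. Let $(U_1,U_2)$ and $(U_3,U_4)$ be unitary dilations of $(A_1,A_2)$ and $(A_3,A_4)$, with isometries $V_1$ and $V_2$. Left multiplication by $U_1,U_2$ and right multiplication by $U_3,U_4$ form a commuting unitary tuple $\mathcal U$ on the Hilbert--Schmidt operators between the dilation spaces. For a scalar polynomial $p$,
\begin{equation*}
 p(A)=V_1^*\bigl[p(\mathcal U)(V_1V_2^*)\bigr]V_2,
 \qquad\text{so}\qquad
 \|p(A)\|_2\le\sqrt n\,\max_{\T^4}|p|\,.
\end{equation*}
We do not know whether the Frobenius constant for contractions has to grow with $d$.

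\end{document}
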